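# Kripke–CPS models decide the identity of first-order proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilik proved constructively that minimal predicate logic is sound and complete for Kripke models in continuation-passing style (CPS). The resulting normaliser can send βη-equal proofs to different normal forms. We construct a new universal Kripke–CPS model in which soundness followed by completeness computes a complete invariant of βη-equality, including the strong η-laws for both ∨ and ∃. Equality of first-order proofs is therefore decidable. We also show that any two unequal proofs are separated by a finite structure. Such results were known for propositional logic. In contrast to the propositional case, both fail when ⊥ is added with its η-law.

## 1. Known results and what is new

The main theorem of Ilik [10] is the constructive soundness and completeness of minimal predicate logic for Kripke–CPS models. It concerns provability, and its computational content is a β-normaliser. As [10] stresses, this normaliser does not identify βη-equal proofs. For example, it distinguishes b from case a (b | b).

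The best results on βη-equality with disjunction are propositional.

- Ghani [8] proved decidability.
- Altenkirch, Dybjer, Hofmann and Scott [2], and Balat, Di Cosmo and Fiore [3], obtained extensional normal forms by evaluation.
- Dougherty and Subrahmanyam [5] proved completeness for infinite sets, extending Friedman [7].
- Scherer [11] proved decidability with the empty type. He also proved the finite model property, due to Statman [13] in the absence of sums.

The later studies of continuation models in [1, 9] are also propositional. For dependent types, equality in extensional type theory is undecidable [4], and decidability for intensional type theory with the η-law for sums is listed as open in [14, Remark 3.4]. We do not settle that problem.

This paper treats the whole first-order logic of [10], with arbitrary function and predicate symbols. We obtain canonical forms by CPS evaluation, decidability, the finite model property, and completeness for a single structure. To my knowledge, none of these was known for this calculus with its full βη-theory.

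The existential quantifier causes two difficulties. Eliminations of equal proofs introduce different eigenvariables, which must be identified although they occur in formulas. Also, a case distinction can depend on a bound variable only through a witness, as in

  λb. dest (h b) (x,a. case (g x a) (…)).

We solve both by naming each witness after the canonical form of the proof that it comes from. The test above becomes g (wit(h b)) (prf(h b)), in which b visibly occurs.

Erasing the first-order information does not by itself reduce the problem to [11], because a conversion between erased proofs may pass through terms that are not erasures. Faithfulness of erasure is a consequence of our theorem, and it is false with ⊥.

**Borrowed ideas.** Worlds that record case distinctions, and the requirement that tests under a λ mention its variable, come from [2, 3]. Reasoning by cases as in Lemma 3 appears in [5]. The naming of witnesses follows Skolem and Henkin. The random choice in Section 6 is modelled on the proof of the extension axioms in [6].

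## 2. Statement

Fix a countable first-order signature with decidable equality of symbols. Formulas are built from atoms by ⊤, ∧, ∨, →, ∀, ∃. A context is a list of declarations x:ι of individual variables and a:A of hypotheses. The free variables of each A must be declared before it. Proof terms are those of natural deduction:

  a, (), ⟨p,q⟩, πᵢp, inᵢp, case p (a₁.q₁ | a₂.q₂), λa.p, p q, λx.p, p t, ⟨t,p⟩, dest p (x,a.q).

They carry their formulas, which we omit, and are taken up to renaming of bound variables.

Disjunctions and existential formulas are called *positive*. Each has *patterns* patᵢ with declarations Δᵢ:

- A₁∨A₂ has patᵢ = inᵢaᵢ and Δᵢ = (aᵢ:Aᵢ), for i = 1,2.
- ∃x.A has only pat₁ = ⟨x,a⟩, with Δ₁ = (x:ι, a:A).

We write elim p (qᵢ)ᵢ for both case and dest, with Δᵢ bound in qᵢ. The relation =βη is the congruence generated by the usual β-laws and the well-typed instances of

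  p = (),  p = ⟨π₁p, π₂p⟩,  p = λa. p a,  p = λx. p x,

  q[p/c] = elim p (q[patᵢ/c])ᵢ,

where the newly bound variables are fresh. The last equation is the *strong η-law*. It implies all permutative conversions. These laws express the universal properties of the connectives and quantifiers (cf. [12]).

A *structure* consists of a nonempty set D, an operation on D for each function symbol, and a set P(d₁,…,dₙ) for each predicate symbol and tuple. Interpret ⊤, ∧, ∨, →, ∀, ∃ by a singleton, product, disjoint union, function set, Π and Σ. A proof then denotes a function of its environment, and βη-equal proofs have equal denotations.

A structure is *uniform* if all the sets P(d₁,…,dₙ) are one nonempty set O. Such a structure is *finite* if D and O are. Let 𝓗 be the uniform structure in which O = ℕ and D is the free term algebra on countably infinitely many generators.

**Theorem 1.** Evaluation and reification in the Kripke–CPS model of Section 5 compute, from each proof Γ ⊢ p : A, a finite syntactic object code(p). For Γ ⊢ p, q : A the following are equivalent.

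1. p =βη q.
2. code(p) = code(q).
3. p and q have the same denotation in every structure.
4. They have the same denotation in every finite uniform structure.
5. They have the same denotation in 𝓗.

These conditions are decidable. When they fail, a separating finite structure and environment can be computed.

The proof is constructive.

Define the *skeleton* A°, a simple type, as follows. Atoms become a base type o. The connectives ⊤, ∧, ∨, → become 1, ×, +, →. Finally (∀x.A)° = ι→A° and (∃x.A)° = ι×A°. The *erasure* p° is the corresponding simply typed term, where dest p (x,a.q) becomes q°[π₁p°/x, π₂p°/a].

**Corollary 2.**

(a) There is a computable map nf from proofs to normal proofs of the same sequent such that p =βη nf(p), and p =βη q if and only if nf(p) and nf(q) are identical.

(b) p =βη q if and only if p° =βη q° in the simply typed λ-calculus with sums.

(c) p =βη q if and only if p and q are judgmentally equal in extensional Martin-Löf type theory over the signature, with ∃ read as Σ.

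By condition 4, adding unused declarations to Γ does not change equality. So it does not matter that we declare individual variables while [10] leaves them implicit.

## 3. Codes, worlds and trees

### 3.1 Codes

A *type* is ι or a skeleton. Fix infinitely many *plain variables* of each type. *Codes* are the simply typed expressions

  neutrals n ::= z | f(n₁,…,nₖ) | n r | πᵢn | outᵢn

  values r ::= n (at type ι or o only) | () | ⟨r,r⟩ | inᵢr | λz.U.

Here z is a plain variable and f a function symbol. If n has type σ₁+σ₂, then outᵢn has type σᵢ. When n has type ι×σ, we write wit n for π₁n and prf n for π₂n.

A *guard* is a neutral of sum type. The body U of an abstraction is a *table*: a finite set G of guards together with a function from {1,2}^G to values of one type, which really depends on every coordinate.

Codes and tables are built in finite stages. At each stage we identify λz.U with λz′.U′ when U[y/z] = U′[y/z′] for a fresh y. Equality is decidable, by induction on the stage. "Occurs" always means "occurs free". A variable occurs in a table if it occurs in one of its guards or values.

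An *oracle* χ assigns 1 or 2 to every guard. A table defines a function U(χ) of the oracle. Conversely, a function from oracles to values that depends on finitely many guards has exactly one table, found by discarding the irrelevant guards. We identify tables with such functions.

### 3.2 Worlds and derivations

A *name* is a plain variable or a code outᵢn, wit n or prf n. We use names as indivisible variables of the logic. Names of type ι are individual variables, and names of type A° label hypotheses A. The individual terms are then exactly the codes of type ι. A plain variable occurs in a formula if it occurs in one of the formula's free names.

A *world* is a context whose variables are names, generated as below. Write D(w) for the set of individual terms over w. We define simultaneously worlds, neutral derivations w ⊢ne n : A, value derivations w ⊢val r : A, and trees. All formulas and individual terms used at w must be over w.

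**Worlds.** The empty context is a world. A world can be extended by z:ι or z:A, where z is a new plain variable. We write w,z for either extension.

Suppose that w ⊢ne n : Q, with Q positive, and that n has not been split in w. Then the following are worlds:

- w[n:i] = w, outᵢn : Aᵢ, if Q = A₁∨A₂;
- w[n:1] = w, wit n : ι, prf n : A[wit n/x], if Q = ∃x.A.

In a world containing these declarations, n is *split with outcome i*. We write patᵢ(n) for the proof term inᵢ(outᵢn) or ⟨wit n, prf n⟩, respectively. Put w ≤ w′ if every declaration of w belongs to w′.

**Neutral derivations.**

- A declaration h:A of w gives w ⊢ne h : A.
- From w ⊢ne n : A→B and w ⊢val r : A infer w ⊢ne n r : B.
- From w ⊢ne n : ∀x.A and t ∈ D(w) infer w ⊢ne n t : A[t/x].
- From w ⊢ne n : A₁∧A₂ infer w ⊢ne πᵢn : Aᵢ.

**Trees.** A tree over w of formula C is one of the following.

- leaf(v), where v derives w ⊢val r : C. Its table is the constant r.
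- split(d; (τᵢ)ᵢ), where d derives w ⊢ne n : Q, Q is positive, n is not split in w, and each τᵢ is a tree over w[n:i] of formula C. Its table is χ ↦ tab(τᵢ)(χ) with i = χ(n). For existential Q we put χ(n) = 1.

We write tab(τ) for the table of τ. The *nodes* of τ are its split constructors, not counting those nested inside the derivations d and v. The neutral n is the *label* of the node.

**Value derivations.**

- From w ⊢ne n : A with A atomic, infer w ⊢val n : A.
- Infer (), ⟨r₁,r₂⟩, inᵢr and ⟨t,r⟩ from value premises by the introduction rules for ⊤, ∧, ∨ and ∃.
- Let τ be a tree over w,z of formula B such that **z occurs in the label of every node**. Infer w ⊢val λz.tab(τ) : A→B if z:A, and w ⊢val λz.tab(τ) : ∀z.B if z:ι.

Each derivation or tree d has an evident proof term |d| in context w. In particular,

  |split(d; (τᵢ)ᵢ)| = elim |d| (|τᵢ|)ᵢ,

which binds the new names, and the abstraction rule has term λz.|τ|. These terms are normal: they contain no β-redex and no permutative redex.

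Permutations of plain variables act on everything, including the insides of names. We identify derivations that differ by renaming the variable z of an abstraction rule. Such a renaming changes |d| only in its bound variables. The *height* of a derivation or tree counts all rules, including nested ones.

Three facts follow directly by induction.

**(F1)** A plain variable that occurs in a name of w, or in a code derived at w, is declared in w.

**(F2)** The world and the code determine the formula and the last rule of a neutral derivation. The code and the formula determine the last rule of a value derivation.

**(F3)** The guards of tab(τ) are labels of nodes, and its values are codes of leaves. No label is repeated along a branch. Hence, if τ = split(d; (τᵢ)ᵢ) has label n, then tab(τᵢ)(χ) = tab(τ)(χ[n:=i]). So the guards and values of tab(τᵢ) are among those of tab(τ).

## 4. Trees with equal tables have equal terms

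Let E be a set of equations between proof terms in a context Γ. In any extension of Γ, write p =[E] q if p and q are connected by βη-steps and by replacements of one side of an equation of E by the other. The free variables of E are parameters: they are neither instantiated nor captured.

**Lemma 3 (reasoning by cases).** Let Γ ⊢ e : Q with Q positive, let Γ ⊢ s : C, and let E be over Γ. If s =[E, e = patᵢ] qᵢ in Γ,Δᵢ for every i, then s =[E] elim e (qᵢ)ᵢ.

*Proof.* By strong η, s =βη elim e (s)ᵢ. It suffices to show that each step of the jth given conversion can be performed inside branch j. For βη-steps and E-steps this is congruence.

Any other step exchanges r[e/c] and r[patⱼ/c], for some term r and fresh c. Let M be the term elim c (…) with r as branch j and the other branches unchanged. Then M[e/c] has r[e/c] as branch j. By strong η,

  M[e/c] =βη elim e (M[patᵢ/c])ᵢ.

By β, branch j on the right equals r[patⱼ/c], and the other branches equal the original ones. ∎

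**Lemma 4 (weakening).** If w ≤ w′, a neutral or value derivation at w gives one at w′ with the same code, formula, term and height.

*Proof.* Use induction on the derivation, together with the following statement. A tree over u ≤ u′, none of whose labels is split in u′, transfers to u′ with the same labels, table, term and height.

At a node with label n, we have u[n:i] ≤ u′[n:i], and the hypothesis persists by (F3). At an abstraction, choose z fresh for w′. Every label of the premise contains z, so by (F1) none is split in w′,z. The other rules are immediate. ∎

We use weakening silently from now on.

**Lemma 5 (strengthening).** Let u be a world and z a plain variable. Let u∖z result from deleting all declarations in whose name z occurs, and suppose that u∖z is a world. Then, effectively:

(a) If u ⊢ne n : A and z does not occur in n, then u∖z ⊢ne n : A.

(b) If u ⊢val r : A and z occurs in neither r nor A, then u∖z ⊢val r : A.

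(c) Let τ be a tree over u of formula C, with z occurring in neither tab(τ) nor C. There is a tree over u∖z of formula C with the same table, whose labels are among those of τ.

*Proof.* Use simultaneous induction on derivations.

(a) A name without z survives the deletion. For n r, the induction hypothesis gives u∖z ⊢ne n : A→B. So z does not occur in A, and (b) applies to r. The other two rules are immediate.

(b) For λy.tab(τ), take y ≠ z. The declaration of y does not contain z, so (u,y)∖z = (u∖z),y is a world. Apply (c). All remaining labels still contain y, so the abstraction rule applies. The other rules are immediate.

(c) For a leaf use (b). Let τ = split(d; (τᵢ)ᵢ) have label n.

If z occurs in n, then n is not a guard of tab(τ). So tab(τ) = tab(τ₁) by (F3). Since u[n:1]∖z = u∖z, the induction hypothesis for τ₁ gives the required tree.

If z does not occur in n, then (a) derives n at u∖z. So u[n:i]∖z = (u∖z)[n:i] is a world. By (F3), z does not occur in tab(τᵢ). Apply the induction hypothesis to each τᵢ and rebuild the node. ∎

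For a tree τ over w ≤ w′, define its *restriction* τ↾w′, a tree over w′. Leaves are weakened. For τ = split(d; (τᵢ)ᵢ) with label n, there are two cases.

- If n is split in w′ with outcome i, then w[n:i] ≤ w′ by Lemma 4 and (F2). Put τ↾w′ = τᵢ↾w′. We say that the node is *contracted*.
- Otherwise put τ↾w′ = split(d; (τᵢ↾w′[n:i])ᵢ).

By (F3), the label of every contracted node is already split in the original w′.

**Lemma 6 (restriction).**

(a) Restriction increases neither the height nor the number of nodes. It decreases the number of nodes if some label is split in w′.

(b) tab(τ↾w′)(χ) = tab(τ)(χ′), where χ′ is χ overwritten by the outcomes recorded in w′.

(c) Let E be over w′. Suppose that |d| =[E] patᵢ(n) for each contracted node, in the world where it is contracted. Then |τ| =[E] |τ↾w′|.

*Proof.* Each part is an induction on τ. In (c), a retained node is handled by congruence. At a contracted node,

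  elim |d| (|τⱼ|)ⱼ =[E] elim patᵢ(n) (|τⱼ|)ⱼ =βη |τᵢ|. ∎

**Proposition 7 (coherence).**

(a) Two neutral derivations, or two value derivations, with the same world, code and formula have βη-equal terms.

(b) Two trees with the same world, formula and table have βη-equal terms.

*Proof.* Use simultaneous induction on the sum of the two heights.

(a) By (F2) the last rules agree, and so do the formulas of their premises. For abstractions, choose the same variable in both derivations. The two trees then have the same table, and (b) applies. In the other cases apply (a) to the premises.

(b) For two leaves use (a). Otherwise, by symmetry, the trees are τ = split(d; (τᵢ)ᵢ), with label n, and some τ′. Put τ′ᵢ = τ′↾w[n:i]. By Lemma 6(b) and (F3), tab(τ′ᵢ) = tab(τᵢ). The induction hypothesis gives |τ′ᵢ| =βη |τᵢ|.

Each node contracted in forming τ′ᵢ has label n. If d′ is its derivation, the induction hypothesis applies to the weakenings of d and d′ and gives |d′| =βη |d|. Lemma 6(c) therefore yields

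  |τ′| =[ |d| = patᵢ(n) ] |τ′ᵢ| =βη |τᵢ|.

By Lemma 3, |τ′| =βη elim |d| (|τᵢ|)ᵢ = |τ|. ∎

Let E(w) consist of all equations |d| = patᵢ(n), where n is split in w with outcome i and d is a derivation of n at w. Abbreviate =[E(w)] to =[w]. This relation persists to larger worlds.

By Proposition 7(a), any one derivation of each split neutral suffices to generate =[w]. Thus =[w,z] is generated by E(w), and the equality at w[n:i] is generated by E(w) and one equation |d| = patᵢ(n). Congruence, Lemma 3 and Lemma 6(c) now give, respectively:

**(E1)** If p =[w,z] q, then λz.p =[w] λz.q.

**(E2)** Let d derive at w an unsplit neutral n of positive formula, and let s be over w. If s =[w[n:i]] qᵢ for all i, then s =[w] elim |d| (qᵢ)ᵢ.

**(E3)** |τ| =[w′] |τ↾w′|.

## 5. The universal Kripke–CPS model

### 5.1 Forcing

Let Tree(w,C) be the set of trees over w of formula C. This is our interpretation of Ilik's relation "w explodes with answer C". For a family of sets X indexed by worlds, put

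  𝖪X(w) = Π(w′ ≥ w) Π(C over w′). ( Π(u ≥ w′). X(u) → Tree(u,C) ) → Tree(w′,C).

Let Val_A(w) be the set of value derivations of A at w. Define *forcing* by For_A = 𝖪 Str_A, and *strong forcing* by:

- Str_A(w) = Val_A(w) for atomic A, and Str_⊤(w) is a singleton;
- Str_{A∧B}(w) = For_A(w) × For_B(w);
- Str_{A∨B}(w) = For_A(w) + For_B(w);
- Str_{A→B}(w) = Π(u ≥ w). For_A(u) → For_B(u);
- Str_{∀x.A}(w) = Π(u ≥ w) Π(t ∈ D(u)). For_{A[t/x]}(u);
- Str_{∃x.A}(w) = Σ(t ∈ D(w)). For_{A[t/x]}(w).

These are the clauses of [10], with each formula taking its parameters from the current domain. Elements move to larger worlds by weakening derivations and restricting functions. We leave this transport implicit.

We use four operations. The first two are the usual monad operations:

  ret(v)(w′,C,κ) = κ(w′,v),

  (v ← m; f(v))(w′,C,κ) = m(w′, C, (u,v) ↦ f(v)(u,C,κ)).

In the second, f(v) is formed at the world u where v is delivered. Next, for m ∈ 𝖪Val_C(w), put

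  run(m) = m(w, C, (u,v) ↦ leaf(v)).

Finally, let d derive w ⊢ne n : Q with Q positive. The computation ask(d) delivers an outcome i, at a world where n is split with that outcome:

- ask(d)(w′,C,κ) = κ(w′,i), if n is split in w′ with outcome i;
- ask(d)(w′,C,κ) = split(d; (κ(w′[n:i], i))ᵢ), otherwise.

### 5.2 Postconditions

Let m ∈ 𝖪X(w), and let φ(u,v) be a predicate of u ≥ w and v ∈ X(u). Write w ⊨ m {φ} if the following holds for all w′ ≥ w, all proofs w′ ⊢ s : C and all continuations κ:

> If s =[u] |κ(u,v)| whenever u ≥ w′ and φ(u,v), then s =[w′] |m(w′,C,κ)|.

This property persists to larger worlds and is preserved when φ is weakened.

**Lemma 8.**

(a) If φ(u,v) for all u ≥ w, then w ⊨ ret(v) {φ}.

(b) If w ⊨ m {φ}, and u ⊨ f(v) {ψ} whenever φ(u,v), then w ⊨ (v ← m; f(v)) {ψ}.

(c) If w ⊨ m {p =[u] |v|}, then p =[w] |run(m)|.

(d) w ⊨ ask(d) {|d| =[u] patᵢ(n)}.

*Proof.* Part (a) is immediate. For (b), suppose that s and κ satisfy the premise for ψ. Then s and (u,v) ↦ f(v)(u,C,κ) satisfy the premise for φ. For (c), take s = p and the leaf continuation.

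For (d), the postcondition holds wherever n is split with outcome i, by the definition of E(u). This settles the first case of ask. The second follows from (E2). ∎

### 5.3 Abstraction

The abstraction rule does not apply to an arbitrary tree τ over w,z. We must first move out the nodes whose labels do not contain z. Define a computation abs(τ) at w, delivering a value derivation, by recursion on the number of nodes.

- If every label contains z, apply the abstraction rule and return the result.
- Otherwise take the first node, in preorder, whose label n does not contain z. Let w₁ be the world at that node. The labels of all its ancestors contain z, so w₁∖z = w. Lemma 5 gives a derivation d of n at w. Put

  abs(τ) = (i ← ask(d); abs(τ↾(u,z))).

  Here u is the world where i is delivered, and z is first renamed to be fresh for u.

The recursion terminates by Lemma 6(a), since n is split in u.

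**Lemma 9.** w ⊨ abs(τ) {λz.|τ| =[u] |v|}.

*Proof.* Use induction on the number of nodes. The first case is Lemma 8(a). In the second, (E3) and (E1) give λz.|τ| =[u] λz.|τ↾(u,z)|. Apply the induction hypothesis and Lemma 8(b,d). ∎

### 5.4 Reflection and reification

We define ↑d ∈ For_A(w) for each derivation d of w ⊢ne n : A, and ↓m ∈ 𝖪Val_A(w) for each m ∈ For_A(w). The recursion is on the number of logical symbols in A. We use term notation for the rules of Section 3.2, and put ↓m = (s ← m; ⇓s).

| A | ↑d | ⇓s |
|---|---|---|
| atom | ret(d) | ret(s) |
| ⊤ | ret(∗) | ret(()) |
| ∧ | ret(↑π₁d, ↑π₂d) | for s = (m₁,m₂): v₁ ← ↓m₁; v₂ ← ↓m₂; ret⟨v₁,v₂⟩ |
| ∨ | i ← ask(d); ret(inᵢ ↑(outᵢn)) | for s = inᵢm: v ← ↓m; ret(inᵢv) |
| ∃ | i ← ask(d); ret(wit n, ↑(prf n)) | for s = (t,m): v ← ↓m; ret⟨t,v⟩ |
| → | ret(m ↦ (v ← ↓m; ↑(d v))) | abs(run(↓(s(↑a)))) |
| ∀ | ret(t ↦ ↑(d t)) | abs(run(↓(s(x)))) |

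In the last two rows, run is performed at the current world extended by a fresh plain variable a or x.

To verify these maps, we relate proofs w ⊢ p : A to semantic objects. For m ∈ For_A(w), put

  p ≈_w m if and only if w ⊨ m {p ∼_u s}.

For s ∈ Str_A(w), define p ∼_w s according to A:

- Atom: p =[w] |s|. For ⊤ there is no condition.
- ∧, with s = (m₁,m₂): πᵢp ≈_w mᵢ for i = 1,2.
- ∨, with s = inᵢm: there is q with p =[w] inᵢq and q ≈_w m.
- ∃, with s = (t,m): there is q with p =[w] ⟨t,q⟩ and q ≈_w m.
- →: for all u ≥ w, q ≈_u m implies p q ≈_u s(m).
- ∀: for all u ≥ w and t ∈ D(u), p t ≈_u s(t).

By induction on A, both relations persist to larger worlds and respect =[w] in p.

**Lemma 10.** (a) |d| ≈_w ↑d. (b) If p ≈_w m, then w ⊨ ↓m {p =[u] |v|}.

*Proof.* Use simultaneous induction on A, applying Lemma 8 throughout.

(a) Atoms and ⊤ are immediate. For ∧ and ∀, apply (a) to πᵢd and d t. For ∨ and ∃, ask(d) establishes |d| =[u] patᵢ(n). Take q to be the name outᵢn or prf n, and apply (a) to it.

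For →, let q ≈_u m. By (b), ↓m has the postcondition q =[u′] |v|. At any such (u′,v), part (a) gives |d| |v| ≈_{u′} ↑(d v), and hence |d| q ≈_{u′} ↑(d v). Lemma 8(b) finishes this case.

(b) By Lemma 8(b), it suffices to treat ⇓s at a world u where p ∼_u s. The atomic case is immediate. For ⊤ and ∧ use the η-laws and the induction hypothesis. For ∨ and ∃ apply the induction hypothesis to the given q.

For →, part (a) gives a ≈ ↑a at u,a. Hence p a ≈ s(↑a) there. Put τ = run(↓(s(↑a))). The induction hypothesis and Lemma 8(c) give p a =[u,a] |τ|. By η and (E1), p =[u] λa.|τ|. Now apply Lemma 9. The case ∀ is the same, with x in place of a and ↑a. ∎

### 5.5 Evaluation

Evaluation is the soundness proof of [10]. An environment γ at w sends individual variables to D(w), and each hypothesis a:A to an element of For_{Aγ}(w). Put ⟦a⟧γ = γ(a). The introduction forms are evaluated by

- ⟦()⟧γ = ret(∗) and ⟦⟨p,q⟩⟧γ = ret(⟦p⟧γ, ⟦q⟧γ);
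- ⟦inᵢp⟧γ = ret(inᵢ⟦p⟧γ) and ⟦⟨t,p⟩⟧γ = ret(tγ, ⟦p⟧γ);
- ⟦λz.p⟧γ = ret(ξ ↦ ⟦p⟧γ[z:=ξ]), for both kinds of abstraction.

The elimination forms are evaluated by

- ⟦πᵢp⟧γ = ((m₁,m₂) ← ⟦p⟧γ; mᵢ);
- ⟦p q⟧γ = (s ← ⟦p⟧γ; s(⟦q⟧γ)) and ⟦p t⟧γ = (s ← ⟦p⟧γ; s(tγ));
- ⟦case p (a₁.q₁ | a₂.q₂)⟧γ = (inᵢm ← ⟦p⟧γ; ⟦qᵢ⟧γ[aᵢ:=m]);
- ⟦dest p (x,a.q)⟧γ = ((t,m) ← ⟦p⟧γ; ⟦q⟧γ[x:=t, a:=m]).

**Lemma 11.** Let Γ ⊢ p : A. Let δ be a well-typed substitution of terms over w for the variables of Γ. Suppose that δ agrees with γ on individual variables, and that δ(a) ≈_w γ(a) for all hypotheses a. Then pδ ≈_w ⟦p⟧γ.

*Proof.* Use induction on p. Variables are covered by the assumption. For an introduction, the induction hypothesis and the β-laws show that pδ is ∼-related to the returned object. Apply Lemma 8(a).

For an elimination with principal premise e, use the induction hypothesis for e and Lemma 8(b). We may then work at a world u with an object s such that eδ ∼_u s. For projections and applications, the claim follows from the definition of ∼ and the induction hypothesis for the argument, if there is one.

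For case, s = inᵢm, and there is q with eδ =[u] inᵢq and q ≈_u m. By β, pδ =[u] qᵢδ[aᵢ:=q]. Apply the induction hypothesis to qᵢ. For dest, argue in the same way from eδ =[u] ⟨t,q⟩. ∎

An ordinary context Γ is a world with only plain variables, and E(Γ) is empty. Let γ₀(x) = x and γ₀(a) = ↑a. Define

  nbe(p) = run(↓⟦p⟧γ₀),  **code(p) = tab(nbe(p))**.

Lemmas 10, 11 and 8(c) give:

**Proposition 12.** p =βη |nbe(p)|.

The map m ↦ |run(↓m)| turns any element of For_A(Γ) into a normal proof of A. So this model also yields completeness for provability.

## 6. Different tables are separated by a finite structure

**Proposition 13.** Let τ and τ′ be trees of the same formula over an ordinary context Γ, with tab(τ) ≠ tab(τ′). Then |τ| and |τ′| have different denotations in a computable finite uniform structure, and also in 𝓗.

We shall build functions that recognise their arguments by testing them on variables. Adding a new test variable for each pair of abstractions need not terminate, since every test can create new abstractions. Instead we fix a large pool of variables and choose the oracle at random.

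*Proof.* **Step 0: a finite set of codes.** Fix the variables used by the abstraction rules in τ and τ′. Let Z be the set of plain variables declared anywhere in these trees, including Γ and all nested derivations. Put k = |Z|.

Let S₀ be the finite set consisting of

- the codes of all neutral and value subderivations, at any depth;
- the individual terms used in ∀-eliminations and ∃-introductions, and their subterms down to names.

Let g ≥ 1 bound the number of guards of U, for all λz.U ∈ S₀.

For N ≥ 3k, choose Y ⊇ Z with exactly N plain variables of each type represented in Z. A *renaming* is a type-preserving permutation θ of Y. Put

  S = {θc : c ∈ S₀, θ a renaming}.

Then |S| ≤ |S₀|·Nᵏ, and at most k variables occur in any member of S.

Let λz.U ∈ S. Call y ∈ Y *fresh* for it if y has the type of z and does not occur in λz.U. For such y write U_y = U[y/z]. We claim:

(∗) The guards and values of U_y lie in S, and y occurs in each of its guards.

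Indeed, λz.U = θ(λz₀.tab(τ₀)) for some abstraction subderivation. Choose a renaming θ′ that agrees with θ on the variables of λz₀.tab(τ₀) and sends z₀ to y. Then U_y = θ′tab(τ₀). Now (∗) follows from (F3) and the side condition of the abstraction rule.

Let G₀ be the set of guards of tab(τ) and tab(τ′). Fix an assignment χ₀ on G₀ at which these two tables differ.

**Step 1: an oracle.** For large N there is an oracle χ extending χ₀ with the following property.

(∗∗) For any two distinct abstractions λz.U, λz.U′ ∈ S of the same type, more than 2k variables y are fresh for both and satisfy U_y(χ) ≠ U′_y(χ).

Choose χ(n) independently and uniformly for the guards n ∈ S∖G₀. Put χ(n) = 1 outside S.

Fix a pair of abstractions. At least N − 3k variables y ∉ Z are fresh for both. Call them candidates. For a candidate y, let G_y be the set of guards of U_y and U′_y. By (∗), every member of G_y lies in S and contains y. It contains no other candidate. Hence the sets G_y are pairwise disjoint, and they are disjoint from G₀.

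The events U_y(χ) ≠ U′_y(χ) are therefore independent. Each has probability at least 4^(−g), because U_y ≠ U′_y and |G_y| ≤ 2g.

Form 2k+1 disjoint groups of ℓ = ⌊(N−3k)/(2k+1)⌋ candidates. If each group contains a success, the pair satisfies (∗∗). So the probability that (∗∗) fails for some pair is at most

  |S₀|² · N^(2k) · (2k+1) · (1 − 4^(−g))^ℓ.

This tends to 0 as N grows. Fix N for which it is below 1, and find χ by finite search.

**Step 2: the structure.** For b = ι, o, let M_b consist of the codes of type b in S and one extra element ∗. Take D = M_ι and O = M_o. A function symbol f sends (t₁,…,tⱼ) to the code f(t₁,…,tⱼ) when this is in S, and to ∗ otherwise.

Let M_σ be the full set-theoretic interpretation of the type σ. In this uniform structure, every formula A denotes M_{A°}. Each M_σ is nonempty, so we can fix a default element in it.

By induction on σ we define an element [n] ∈ M_σ for every neutral n of type σ, and a relation e ▹ r between elements e ∈ M_σ and values r ∈ S of type σ. At the same time we prove:

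**(U)** For each e there is at most one r with e ▹ r.

- *Base types.* [n] = n if n ∈ S, and [n] is the default otherwise. Put e ▹ r iff e = r.
- *Unit.* [n] is the unique element, and e ▹ () always.
- *Products.* [n] = ([π₁n], [π₂n]). The relation ▹ is componentwise.
- *Sums.* [n] = inᵢ[outᵢn], where i = χ(n). Put inᵢe ▹ inⱼr iff i = j and e ▹ r.
- *Functions.* If e ▹ r, then [n] sends e to [n r]. If there is no such r, it sends e to the default. This is well defined by (U) at the argument type. Put F ▹ λz.U iff, with at most k exceptions, every y ∈ Y of the type of z is fresh for λz.U and satisfies F([y]) ▹ U_y(χ).

Only the function case of (U) needs an argument. Suppose that F is related to two distinct abstractions. By (∗∗), some y is exceptional for neither and satisfies U_y(χ) ≠ U′_y(χ). Then F([y]) is related to two different values, contradicting (U) at the result type.

**Step 3: denotations.** Call a renaming θ *compatible* with a world w if χ(θn) = i whenever a guard n is split in w with outcome i. Let ρ_θ be the environment that sends each name h of w to [θh].

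*Claim.* Let d be a subderivation or subtree of τ or τ′, at a world w, and let θ be compatible with w. Let e be the denotation of |d| in ρ_θ.

1. If d derives a neutral n, then e = [θn].
2. If d derives a value r, then e ▹ θr.
3. If d is a tree, then e ▹ tab(θd)(χ).

First, an individual term t ∈ S₀ over w denotes θt, by induction on t. In particular its denotation is related to θt. We now prove the claim by induction on d, for all compatible θ.

*Neutrals.* Names are covered by the definition of ρ_θ, and projections by the definition of [·] at products. In an application, the function denotes [θn] and the argument is related to θr. So the result is [θ(n r)].

*Values other than abstractions.* For an atomic neutral, [θn] = θn because θn ∈ S. The other cases follow componentwise.

*Trees.* A leaf is covered by (2). At a disjunctive node with label n, the tested term denotes inᵢ[outᵢθn], where i = χ(θn). Evaluation therefore continues in branch i, in the environment ρ_θ for w[n:i]. The renaming θ is compatible with that world, and the table at χ selects the same branch. At an existential node, the tested term denotes ([wit θn], [prf θn]), and the same argument applies.

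*Abstractions.* Let r = λz.tab(τ₀), and write θr = λz′.U. Take any y ∈ Y of the type of z that is not the θ-image of a plain variable of w. This excludes at most k variables. By (F1), y is fresh for θr.

Choose θ′ that agrees with θ on the plain variables of w and sends z to y. By (F1), θ′ is compatible with w,z and ρ_θ′ = ρ_θ[z:=[y]]. The induction hypothesis gives

  e([y]) ▹ tab(θ′τ₀)(χ) = U_y(χ).

Hence e ▹ θr. This proves the claim.

Apply the claim to τ and τ′ with the identity renaming, which is compatible with Γ. Their denotations, in the same environment, are related to tab(τ)(χ) and tab(τ′)(χ). These values differ because χ extends χ₀. By (U), the denotations differ. Every step of the construction is effective.

Finally, Steps 2 and 3 apply unchanged if M_ι and M_o are the sets of all codes of those types and function symbols are interpreted freely. That structure is isomorphic to 𝓗. ∎

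## 7. Proof of the main results

*Proof of Theorem 1.* Soundness gives (1) ⇒ (3), and (3) implies (4) and (5).

Equality of codes is decidable. If code(p) ≠ code(q), apply Proposition 13 to nbe(p) and nbe(q). By Proposition 12 and soundness, this separates p and q in a computable finite uniform structure and in 𝓗. So each of (4) and (5) implies (2).

If (2) holds, Propositions 12 and 7(b) give

  p =βη |nbe(p)| =βη |nbe(q)| =βη q. ∎

*Proof of Corollary 2.* (a) Fix an effective enumeration of the trees over Γ of formula A. Let nf(p) be the term of the first tree whose table is code(p). Such a tree exists, since nbe(p) is one. The term depends only on the sequent and the code, and it is βη-equal to p by Propositions 7 and 12. Now apply Theorem 1.

(b) Erasure preserves every βη-law. For strong η at ∃, this uses surjective pairing. Conversely, p and p° have the same denotation in each uniform structure. So p° =βη q° implies condition 4.

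(c) Extensional type theory proves all the βη-laws, and it is sound for all structures. ∎

## 8. The theorem fails with ⊥

Add ⊥, interpreted as the empty set, with its elimination rule and its η-law: q = abort p whenever p : ⊥. In propositional logic, decidability and the finite model property survive this extension [11]. In this section we argue in classical set theory.

**Proposition 14.** For first-order logic with ⊥, over a sufficiently rich signature, βη-equality is undecidable. It is also incomplete for the class of all structures, and hence for the finite ones.

*Proof.* For a sentence B, consider the equation

  x:ι, a:B ⊢ in₁() = in₂() : ⊤∨⊤.  (†)

Let B be the Gödel–Gentzen negative translation of a sentence G. If G is unsatisfiable, the context proves ⊥ intuitionistically, and (†) follows from the η-law for ⊥. If G has a model, interpret true atoms as singletons and false atoms as empty sets. Then B denotes a nonempty set, so (†) fails. Thus (†) is derivable exactly when G is unsatisfiable, which is undecidable by Church's theorem.

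Now take B = ¬∀y.(Py ∨ ¬Py). It denotes the empty set in every structure, so (†) holds in all structures.

The βη-laws are also sound in presheaf categories, with the quantifiers interpreted by Π and Σ. Work in the category of functors from (ℕ,≤) to sets. Let the domain at stage n be {0,…,n}. Let P(j) at stage n be a singleton if j < n, and empty otherwise. Then P(n) ∨ ¬P(n) has no element at stage n. So the universal formula is empty at every stage, and B denotes the terminal object. The two sides of (†) differ in this model, so (†) is not derivable. ∎

Erasure is not faithful with ⊥ either. For constants c and d, the context a:P(c), b:¬P(d) is satisfiable, so in₁() and in₂() are unequal in it. Its erasure is inconsistent, so their erasures are equal.

## References

1. A. Abel, C. Sattler. Normalization by evaluation for call-by-push-value and polarized lambda-calculus. PPDP 2019. arXiv:1902.06097.
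2. T. Altenkirch, P. Dybjer, M. Hofmann, P. Scott. Normalization by evaluation for typed lambda calculus with coproducts. LICS 2001, 303–310.
3. V. Balat, R. Di Cosmo, M. Fiore. Extensional normalisation and type-directed partial evaluation for typed lambda calculus with sums. POPL 2004.
4. S. Castellan, P. Clairambault, P. Dybjer. Undecidability of equality in the free locally cartesian closed category (extended version). *Logical Methods in Computer Science* 13(4), 2017.
5. D. Dougherty, R. Subrahmanyam. Equality between functionals in the presence of coproducts. *Information and Computation* 157, 2000.
6. R. Fagin. Probabilities on finite models. *Journal of Symbolic Logic* 41, 1976.
7. H. Friedman. Equality between functionals. *Logic Colloquium*, Lecture Notes in Mathematics 453, 1975.
8. N. Ghani. βη-equality for coproducts. TLCA 1995.
9. T. Gu, D. Pym, E. Ritter, E. Robinson. Continuations and completeness in proof-theoretic semantics. arXiv:2605.04689, 2026.
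10. D. Ilik. Continuation-passing style models complete for intuitionistic logic. arXiv:1102.1061, 2011.
11. G. Scherer. Deciding equivalence with sums and the empty type. POPL 2017. arXiv:1610.01213.
12. R. A. G. Seely. Hyperdoctrines, natural deduction and the Beck condition. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 29, 1983.
13. R. Statman. Completeness, invariance and λ-definability. *Journal of Symbolic Logic* 47, 1982.
14. *Univalence without function extensionality.* arXiv:2605.00812, 2026.
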